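\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\tA}{{\widetilde A}}
\newcommand{\ov}{\overline}
\newcommand{\alp}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Stability results for sets with $kA\ne G$]
  {Stability results \\ for sets with $kA\ne G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\N_k(G)$ be the largest size of an aperiodic subset $A$ of a finite
abelian group $G$ which is maximal subject to $kA\ne G$. Lev has found
$\N_3(\Z_5^n)$. We find $\N_3(G)$ for every finite abelian group, and for
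$k\ge4$ we determine $\N_k(G)$ whenever all prime divisors of $|G|$ are at
least $60k^2$. In particular, if $p\equiv5\pmod6$ is prime and $A\seq\Z_p^n$
has density exceeding $\frac13-\frac1{6p}$, then either $3A=\Z_p^n$, or $A$
is covered by $(p+1)/3$ cosets of an index-$p$ subgroup.

The proofs rest on character sums and on Kneser's Theorem, applied both to the
layers of $A$ and to the level sets of their densities.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, and for $A\seq G$ let $kA$ be the set of
all sums of $k$ elements of $A$, repetitions allowed. The \emph{period} of $A$
is the subgroup $\{g\in G\colon A+g=A\}$, and $A$ is \emph{aperiodic} if this
subgroup is trivial. A set which is maximal subject to $kA\ne G$ is the
inverse image of an aperiodic set with the same property in a quotient of $G$.
The stability problem for such sets is therefore governed by the quantity
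$\N_k(G)$ of \cite{KL,L}: the largest size of an aperiodic set $A\seq G$
maximal subject to $kA\ne G$, or $0$ if there is no such set.

We use an equivalent definition. Call $A$ \emph{$k$-primitive} if $kA\ne G$,
but $kA+K=G$ for every non-zero subgroup $K\le G$. An aperiodic maximal set is
$k$-primitive, since $kA+K=k(A+K)$. Conversely, a $k$-primitive set extends to
a maximal set, which is again $k$-primitive and hence aperiodic. Thus
$\N_k(G)$ is the largest size of a $k$-primitive subset of $G$.

We need the following results of Klopsch and Lev, quoted in the notation of
\cite[Theorems 2--4]{L}.

\begin{theorem}[Klopsch and Lev \cite{KL}]\label{t:kl}
We have $\N_k(G)\le\lfloor(|G|-2)/k\rfloor+1$, with equality if $G$ is cyclic
of order at least $k+2$. If $3$ divides $|G|$, then $\N_3(G)=|G|/3$. Also,
$\N_3(\Z_2)=1$ and $\N_3(\Z_4)=\N_3(\Z_2^2)=\N_3(\Z_2^3)=0$.
\end{theorem}

It is further known \cite{KL,L} that $\N_3(G)=(|G|-1)/3$ if $G\not\cong\Z_4$
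is a direct sum of cyclic groups of orders congruent to $1$ modulo $3$. Two
families with much smaller values have been settled.

\begin{theorem}[Davydov and Tombak \cite{DT}; Lev \cite{L}]\label{t:known}
We have $\N_3(\Z_2^n)=2^{n-2}+1$ for $n\ge4$, and
$\N_3(\Z_5^n)=(3\cdot5^{n-1}-1)/2$ for $n\ge2$.
\end{theorem}

The question whether $\N_3(G)$ has an explicit description in general is
raised in \cite{L}. To our knowledge, it has remained open even for
$\Z_{11}^n$. Among related later works, Bajnok and Pach \cite{BP} study the
sumsets of the largest sets with $3A\ne G$, while Reiher and Zotova \cite{RZ}
and Wei, Zhang, and Ge \cite{WZG} prove stability theorems for sum-free and
$(k,l)$-sum-free subsets of $\Z_p^n$.

Our lower bounds come from three constructions, in which $k\ge3$. The first is
that of \cite[Example 1]{L}, and the second extends \cite[Examples 3 and 4]{L}
to all $k$.

\begin{example}\label{x:rec}
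Let $G/H$ be cyclic of order $k\ell+1>1$ with generator $e+H$, and let $S$ be
a non-empty $k$-primitive subset of $H$. The set
$A:=S\cup(e+H)\cup\dotsb\cup(\ell e+H)$ has $kA=(G\stm H)\cup kS$. Hence
$\N_k(G)\ge\ell|H|+\N_k(H)$, provided that $\N_k(H)>0$.
\end{example}

\begin{example}\label{x:main}
Let $H\ne\{0\}$, and let $G/H$ be cyclic of order $d>1$ with generator $e+H$.
Put $\ell:=\lceil d/k\rceil$ and $j:=k\ell-d+1$, and assume that either
$\ell\ge3j/2$, or $\ell=j\le2$ and $|H|\ge4$. Let $h=0$ if $|H|$ is odd, and
otherwise let $h\in H$ be an element not divisible by $2$ in $H$. Choosing one
element from each two-element set $\{g,h-g\}\seq H$, we get a set $S$ with
$|S|=\lfloor|H|/2\rfloor$ and $h\notin2S$. Let
 $$ A:=\{0\}\cup\big(\tfrac j2\,e+S\big)\cup
        \Big(\bigcup_{j/2<x\le\ell}(xe+H)\stm\{je+h\}\Big), $$
the middle term being omitted if $j$ is odd. Then
 $$ |A|=\big\lfloor\tfrac12\,(d-(k-2)\ell)\,|H|\big\rfloor
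    \quad\text{and}\quad kA=G\stm\{je+h\}. $$
Indeed, $j$ is the only integer in $[0,k\ell]$ congruent to $j$ modulo $d$,
which gives $je+h\notin kA$. It remains to see that $xe+H\seq kA$ for
$j<x\le k\ell$. If $\ell\ge3j/2$, this holds because $A$ contains the
$\ell-j$ cosets with indices $j+1,\dotsc,\ell$, while successive indices of
the cosets met by $A$ differ by at most $\lceil j/2\rceil\le\ell-j$. If
$\ell=j\le2$, write $x$ as a sum of $k$ indices, one equal to $j$ and another
non-zero. The two corresponding parts of $A$ have sizes $|H|-1$ and at least
$2$, so their sum is a full coset.
\end{example}

\begin{example}\label{x:four}
If $G=\Z_4\oplus H$ with $|H|\ge3$, then the set
$A:=\{(1,0),(3,0)\}\cup(\{2\}\times(H\stm\{0\}))$ has $3A=G\stm\{0\}$. Hence
$\N_3(G)\ge|H|+1$.
\end{example}

Let $\Omega(G)$ be the number of prime factors of $|G|$ congruent to $2$
modulo $3$, counted with multiplicity. For a prime $p\equiv2\pmod3$, let
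$r_p(G)$ be the rank of the Sylow $p$-subgroup of $G$, and put
 $$ n_p(G):=2r_p(G)-\Omega(G). $$
At most one of the numbers $n_p(G)$ is positive. Together with
Theorem~\ref{t:kl}, our first main result gives $\N_3(G)$ for all finite
abelian groups.

\begin{theorem}\label{t:three}
Let $G\not\cong\Z_4$ be a non-trivial finite abelian group of order not
divisible by $3$. If $n_p(G)\le1$ for all primes $p\equiv2\pmod3$, then
$\N_3(G)=\lfloor(|G|+1)/3\rfloor$. Otherwise, let $p$ be the prime with
$n:=n_p(G)\ge2$. Then $\N_3(G)=(|G|-\Delta(G))/3$, where $\Delta(G)$ equals
\begin{itemize}
\item[(a)] $(p^{n-1}+3)/2$ if $p$ is odd;
\item[(b)] $2^{n-2}-3$ if $p=2$ and $n\ge4$;
\item[(c)] $2^{n-2}$ if $p=2$, $n\le3$, and $|G|$ has a prime divisor
  congruent to $1$ modulo $3$;
\item[(d)] $2^n$ if $p=2$, $n\le3$, and $G\cong\Z_{2s}^i\oplus\Z_2^n$ with
  $i\ge0$ and a prime $s\equiv5\pmod6$;
\item[(e)] $2^n-3$ in the remaining cases with $p=2$ and $n\le3$.
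\end{itemize}
\end{theorem}

Our second main result concerns larger $k$. For a subgroup $H<G$ such that
$G/H$ is cyclic of order $d>1$, let
 $$ \nu(H):=\begin{cases}
   \frac{d-1}k\,|H|+\N_k(H) &\text{if } d\equiv1\pmod k,\\[2pt]
   \big\lfloor\frac12\,(d-(k-2)\lceil d/k\rceil)\,|H|\big\rfloor
      &\text{otherwise}. \end{cases} $$

\begin{theorem}\label{t:k}
Let $k\ge4$, and let $G$ be a non-cyclic finite abelian group of exponent at
least $60k^2$. Then $\N_k(G)\le\max_H\nu(H)$. Equality holds if the maximum is
attained at a subgroup $H$ with $|G/H|\not\equiv1\pmod k$ or $\N_k(H)>0$.
\end{theorem}

If all prime divisors of $|G|$ are at least $60k^2$, then $\N_k(H)>0$ for
every non-zero $H\le G$, by Theorem~\ref{t:kl} and Example~\ref{x:main}. For
these groups Theorem~\ref{t:k} thus determines $\N_k(G)$ recursively.

\begin{corollary}\label{c:p}
Let $n\ge2$, and let $p\not\equiv1\pmod k$ be a prime, where either $k=3$ and
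$p\ge5$, or $k\ge4$ and $p\ge60k^2$. Then
 $$ \N_k(\Z_p^n)=\big\lfloor\tfrac12\,(p-(k-2)\lceil p/k\rceil)\,p^{n-1}
    \big\rfloor. $$
Every larger set $A$ with $kA\ne\Z_p^n$ is covered by $\lceil p/k\rceil$
cosets of an index-$p$ subgroup.
\end{corollary}

For the last assertion, extend $A$ to a maximal set and factor out its period.
The resulting set is too dense for the quotient to have rank $2$ or more, and
Theorem~\ref{t:kl} applies.

Section~\ref{s:aux} contains the tools, and Theorems~\ref{t:three}
and~\ref{t:k} are proved in Sections~\ref{s:three} and~\ref{s:k}.
Theorems~\ref{t:kl} and~\ref{t:known} are used, not reproved.

For $k\ge4$ we do not determine $\N_k(G)$ in all groups; in particular, groups
of small exponent are not treated. The constant $60$ is not optimized, but a
threshold of order $k^2$ is needed in Corollary~\ref{c:p}. Indeed, for each
large prime $p$ there is an integer $k\in[3\sqrt p,4\sqrt p]$ such that the
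fractional part of $p/k$ lies in $[\frac14,\frac12]$, and then
$p-(k-2)\lceil p/k\rceil<0$.

\section{Auxiliary Results}\label{s:aux}

We use without further mention the fact that $X+Y=G$ whenever $X,Y\seq G$ and
$|X|+|Y|>|G|$. Our main tool is Kneser's Theorem, in the following form.

\begin{theorem}[\cite{Kn1,Kn2}]
If $X_1,\dotsc,X_m$ are finite non-empty subsets of an abelian group and $K$
is the period of their sum, then
 $$ |X_1+\dotsb+X_m|\ge|X_1+K|+\dotsb+|X_m+K|-(m-1)|K|. $$
\end{theorem}

The next two lemmas follow at once.

\begin{lemma}\label{l:trio}
Let $X,Y,Z\seq G$ be non-empty, with $X+Y+Z\ne G$. If the period $K$ of
$X+Y+Z$ has index $q$, then the images of $X,Y,Z$ in $G/K$ have total size at
most $q+1$.
\end{lemma}

\begin{lemma}\label{l:32}
If $0\in X$ and $X$ generates $G$, then either $2X=G$ or
$|2X|\ge\frac32|X|$.
\end{lemma}

We also need the standard estimate
\begin{equation}\label{e:arc}
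 \Big|\sum_{x\in X}e^{2\pi ix/d}\Big|\le\frac{\sin(\pi|X|/d)}{\sin(\pi/d)},
 \qquad X\seq\Z_d,\ d\ge2,
\end{equation}
which says that the sum is largest when $X$ is an interval.

Call $K<G$ a \emph{reduction} of $G$ if $G/K$ is a non-trivial cyclic group of
order congruent to $1$ modulo $3$.

\begin{lemma}\label{l:red}
Suppose that $3\nmid|G|$.
\begin{itemize}
\item[(i)] If $G/K$ is cyclic, then $n_p(K)\ge n_p(G)-1$. If $K$ is a
reduction, then $n_p(K)-n_p(G)$ is even and non-negative.
\item[(ii)] If $\exp(G)$ is composite and all its prime divisors are congruent
to $2$ modulo $3$, then $G$ has a reduction $K$ with $\Omega(K)=\Omega(G)-2$
such that $n_p(K)=n_p(G)$ whenever $n_p(G)\ge0$, and $n_p(K)\le1$ for all
other $p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $n_p(K)-n_p(G)=\Omega(G/K)-2(r_p(G)-r_p(K))$. If $G/K$ is cyclic, then
the rank drops by at most $1$, and it can drop only if $p$ divides $|G/K|$.
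For a reduction, $\Omega(G/K)$ is even. This gives (i).

For (ii), we take the kernel of a homomorphism of $G$ onto a cyclic group
whose order is a product of two primes. Each $n_p$ then grows by at most $2$,
so any such homomorphism will do if all $n_p(G)$ are negative. Suppose that
$n_p(G)\ge0$. Then either $G\cong\Z_{p^2}^r$, and we project onto a summand,
or $G=\Z_p\oplus G'$. In the latter case $G'$ maps onto $\Z_{p'}$ with a prime
$p'\ne p$, or onto $\Z_{p^2}$. Accordingly, $G$ maps onto $\Z_{pp'}$ or
$\Z_{p^2}$ by a homomorphism injective on the summand $\Z_p$. In all cases the
kernel misses an element of order $p$, so $r_p$ drops, as required. If a
second prime $p'$ has $n_{p'}(G)\ge0$, then $G\cong\Z_{pp'}^r$, and $r_{p'}$
drops too.
\end{proof}

\section{Proof of Theorem~\ref{t:three}}\label{s:three}

Write $\delta(G):=|G|-3\N_3(G)$. By Example~\ref{x:rec},
\begin{equation}\label{e:mono}
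 \delta(G)\le\delta(K)\quad\text{if $K$ is a reduction of $G$ and }\N_3(K)>0.
\end{equation}
The main step is a converse for large primitive sets. The character in its
proof is chosen as in \cite{L}. Applying addition theorems to the sets of
dense layers is familiar from the study of sum-free sets \cite{GR,RZ}.

\begin{proposition}\label{p:three}
Let $G$ be non-cyclic, with $3\nmid|G|$ and $|G|>22$. Let $A\seq G$ be a
$3$-primitive set whose density $\alp:=|A|/|G|$ satisfies
\begin{equation}\label{e:hyp}
 2\alp q>\lfloor2q/3\rfloor\quad\text{for every divisor $q>1$ of }\exp(G).
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[(i)] $\alp\ge9/28$;
\item[(ii)] $\alp\ge7/22$ and $\exp(G)=11$;
\item[(iii)] $\alp\ge5/16$ and $\exp(G)=4$;
\item[(iv)] $\alp=5/16$ and $G\cong\Z_5\oplus\Z_2^4$.
\end{itemize}
Then $G$ has a reduction $K$ with $|G|-3|A|\ge\delta(K)$.
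\end{proposition}

\begin{proof}
Since $3\nmid|G|$, we can translate $A$ so that $0\notin3A$. The coefficients
$z(\chi):=|G|^{-1}\sum_{a\in A}\chi(a)$ then satisfy
 $$ \sum_{\chi\ne1}z(\chi)^3=-\alp^3,\qquad
    \sum_{\chi\ne1}|z(\chi)|^2=\alp(1-\alp). $$
Hence there is $\chi\ne1$ such that $z:=z(\chi)$ is non-zero and
 $$ -\Re(z^3)\ge\rho|z|^2,\qquad\text{where}\quad
    \rho:=\frac{\alp^2}{1-\alp}\ge\frac{25}{176}. $$
Let $d$ be the order of $\chi$, and let $H$ be its kernel, which is non-zero
as $G$ is not cyclic. For $x\in\Z_d$ define the \emph{layer}
$A_x:=\{a\in A\colon\chi(a)=e^{2\pi ix/d}\}$, and put
 $$ f(x):=|A_x|/|H|,\qquad S:=\{x\colon f(x)>0\},\qquad M:=\max f. $$
Conjugating $\chi$ if needed, write $z=|z|e^{i(\theta+\psi)}$ with
$\theta\in\{\pi,\pi/3\}$ and $|\psi|<\pi/6$. Since
$|z|\cos\psi\ge|z|\cos3\psi\ge\rho$, we get
\begin{equation}\label{e:bias}
 \sum_{x\in\Z_d}f(x)\,c(x)\ge\rho d,\qquad c(x):=\cos(2\pi x/d-\theta).
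\end{equation}

Notice that if a subgroup $K$ satisfies $3A\cap K=3(A\cap K)$, then $A\cap K$
is $3$-primitive in $K$, whence $|A\cap K|\le\N_3(K)$.

\medskip\noindent
\emph{Characters of order $2$.}
If $d=2$, then $z\le-\rho$, so $f(1)\ge\alp+\rho=\alp/(1-\alp)\ge5/11$. By
primitivity, $A_0\ne\est$. Let $K$ be the period of $A_0+2A_1$, let $s$ be its
index in $H$, and suppose that $A_1$ and $A_0$ meet $a$ and $b$ cosets of $K$,
respectively. By Lemma~\ref{l:trio},
 $$ s+1\ge2a+b\ge(2\alp+f(1))\,s\ge\tfrac{95}{88}\,s. $$
As $3\nmid s$, this gives $s\le11$, and so $K\ne\{0\}$. Also, $a\ge5s/11$
yields $b\le1+s/11$. The value $b=2$ would require $s=11$ and $\alp=5/16$,
which (i)--(iv) do not allow. Thus $b=1$ and $s=2a$.

The set $3A$ meets $K$ by primitivity, while $A_0+2A_1$ does not. Hence
$A_0\seq K$ and $3A\cap K=3A_0$, so that $|A|\le|G|/4+\N_3(K)$. If $s\ge4$,
then Theorem~\ref{t:kl} gives $|G|/16\le|G|/24+1/3$, contrary to $|G|>22$.
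Therefore $|G/K|=4$, and $G/K$ is cyclic since $2A_1$ is disjoint from $K$.
Thus $K$ is the required reduction.

\medskip\noindent
\emph{Level sets.}
From now on, $d\ge4$. For $0<t<1/2$ let
 $$ P_t:=\{x\colon f(x)>1-t\},\qquad Q_t:=\{x\colon f(x)\ge t\}. $$
Then $P_t\seq Q_t\seq S$ and
\begin{equation}\label{e:cake}
 f=\int_0^{1/2}(1_{P_t}+1_{Q_t})\,dt.
\end{equation}
For $x\in P_t$ and $y\in Q_t$, the set $A_x+A_y$ is a full $H$-coset, so
$0\notin P_t+Q_t+S$. If $P_t\ne\est$, we factor out the period of this sum. We
obtain a cyclic quotient $G/K$, of order $q>1$ dividing $d$, in which the
images $\ov P\seq\ov Q\seq\ov S$ satisfy
\begin{equation}\label{e:trio}
 0\notin\ov P+\ov Q+\ov S,\qquad|\ov P|+|\ov Q|+|\ov S|\le q+1.
\end{equation}

By \eqref{e:cake}, there is $t$ with $|P_t|+|Q_t|\ge2\alp d$. Suppose that
$P_t\ne\est$ for this $t$. Then $|\ov P|+|\ov Q|>\lfloor2q/3\rfloor$ by
\eqref{e:hyp}. If $q=3m+2$, then \eqref{e:trio} forces $\ov P=\ov Q=\ov S$,
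so $3A$ misses $K$, contrary to primitivity. Hence $q=3m+1$, and now
\eqref{e:trio} forces $|\ov P|=m$ and $\ov Q=\ov S=\ov P\cup\{x\}$ for some
$x$. By primitivity, $0\in3\ov S$, and the only possible representation is
$x+x+x$. Thus $x=0$ and $3A\cap K=3(A\cap K)$. This gives
$|A|\le m|K|+\N_3(K)$, which is the assertion.

We may therefore assume that $|S|\ge2\alp d$, and it remains to derive a
contradiction. For \emph{every} $t$ with $P_t\ne\est$ we now have
$|\ov S|>\lfloor2q/3\rfloor$, so that
\begin{equation}\label{e:PQ}
 2\le|\ov P|+|\ov Q|\le\lceil q/3\rceil.
\end{equation}

\medskip\noindent
\emph{Case 1: $d=4$.}
Here $\sum_xf(x)\ge5/4$ and $|S|\ge3$. If $M\le1/2$, then $|f(0)-f(2)|$ and
$|f(1)-f(3)|$ are at most $1/2$ each, and their sum is at most
$2-\sum_xf(x)\le3/4$. Hence $16|z|^2\le5/16<(25/44)^2\le16\rho^2$, which is
false.

Suppose that $f(x)>1/2$. Then $-2x\notin S$, so $x\ne0$ and
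$S=\Z_4\stm\{2x\}$. Apply Lemma~\ref{l:trio} to the layers indexed by a
zero-sum triple in $S$ containing $x$. As $f(x)>1/2$, the period of their sum
cannot have index $2$ in $H$, so its index is at least $4$. Thus the three
densities add up to at most $5/4$. In case of equality, the index is $4$, the
three layers are unions of cosets of the period, and $A_x$ consists of three
cosets; the period is then that of $A_x$. We use the triple $(0,1,3)$ if $x$
is odd, and we average over $(1,1,2)$ and $(3,3,2)$ if $x=2$. Since
$\sum_yf(y)\ge5/4$, equality must hold. So $A$ is a union of cosets of a
subgroup of index $16$, contrary to primitivity.

\medskip\noindent
\emph{Case 2: $d\ge5$, and {\rm(i)} or {\rm(ii)} holds.}
Put $w(X):=\sum_{x\in X}(c(x)+\frac12)$. By \eqref{e:bias} and \eqref{e:cake},
there is $t$ with
 $$ W:=\frac{w(P_t)+w(Q_t)}d\ge2\rho+\alp=\frac{\alp(1+\alp)}{1-\alp}. $$
Thus $W>0.625$ under (i), while $W>0.615$ and $d=11$ under (ii).

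Suppose that $P_t=\est$, and let $y:=|Q_t|/d$ and
$\gamma:=1/(d\sin(\pi/d))>1/\pi$. By \eqref{e:arc},
 $$ W\le\gamma\sin\pi y+\frac y2
     \le\gamma-\frac1\pi+\Big(\frac{\sin\pi y}\pi+\frac y2\Big)
     <\gamma+0.291, $$
the expression in parentheses being largest at $y=2/3$. This is a
contradiction for $d\ge7$, since then $\gamma<0.33$, and $\gamma<0.323$ for
$d=11$. For $d=5$ we have $5y\in\Z$, and the first inequality gives $W<0.624$,
the worst case being $y=3/5$.

Suppose now that $P_t\ne\est$. We have $c+\frac12\le\frac34(1+c)$, and the
right-hand side is non-negative, with mean $\frac34$ on each coset of a
non-zero subgroup of $\Z_d$. If $q<d$, then \eqref{e:PQ} therefore gives
$W\le\frac34\lceil q/3\rceil/q\le\frac38$. If $q=d\ne7$, it gives
$W\le\frac32\lceil d/3\rceil/d\le0.6$. If $q=d=7$, then $|P_t|=1$ and
$|Q_t|\le2$, so $W\le(\frac52+2\cos\frac\pi7)/7<0.615$. Each of these
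estimates is a contradiction.

\medskip\noindent
\emph{Case 3: {\rm(iv)} holds and $M>1/2$.}
Here $d\in\{5,10\}$, $H$ is a $2$-group, and $|S|\ge\lceil5d/8\rceil\ge0.7d$.
By \eqref{e:PQ} with $t$ close to $1/2$, at most $d/5$ values of $f$ exceed
$1/2$. Fix $x$ with $f(x)=M$, write $y':=-x-y$, and let
$U:=\{y\in S\colon y'\notin S\}$. Then $|U|\le d-|S|\le0.3d$.

Let $\lambda:=1/2$ if $M\le3/4$, and $\lambda:=1/4$ otherwise, so that
$M>1-\lambda$. For $y\in S\stm U$, let $s$ be the index in $H$ of the period
of $A_x+A_y+A_{y'}$. The layer $A_x$ meets more than $(1-\lambda)s$, but fewer
than $s$ cosets of this period. As $s$ is a power of $2$, the number
$\lambda s$ is an integer, and Lemma~\ref{l:trio} yields
$f(y)+f(y')\le\lambda$. Consequently,
 $$ \alp d\le\frac\lambda2\,(|S|-|U|)+\frac12\,|U|
       +\Big(M-\frac12\Big)\frac d5. $$
The right-hand side is at most $d/4+d/20$ if $\lambda=1/2$, and at most
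$d/8+0.3d/4+d/10$ if $\lambda=1/4$. In either case $\alp\le0.3$, a
contradiction.

\medskip\noindent
\emph{Case 4: {\rm(iv)} holds and $M\le1/2$.}
The integers $a_x:=|A_x|\le40/d$ add up to $25$, and \eqref{e:bias} reads
 $$ \sum_xa_xc(x)\ge125/11>11.36. $$
The sum is largest when the layers are filled in decreasing order of $c(x)$.
For $(d,\theta)=(5,\pi)$ it is then below $10.17$. The other three
possibilities force the following conditions:
\begin{center}
\begin{tabular}{c|c|c}
 $(d,\theta)$ & condition & bound if it fails\\ \hline
 $(5,\pi/3)$ & $a_0=a_1=a_2=8$ & $11.22$\\
 $(10,\pi/3)$ & $a_9=a_0=a_1=\dotsb=a_4=4$ & $11.35$\\
 $(10,\pi)$ & $a_3=\dotsb=a_7=4,\ a_2+a_8=5$ & $10.90$
\end{tabular}
\end{center}

We claim that in each row, the layers listed as having size $|H|/2$ are cosets
of one subgroup $K$. By Lemma~\ref{l:trio}, three layers with zero-sum indices
and total density above $5/4$ lie in single cosets of a common index-$2$
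subgroup of $H$. Also, cosets of two distinct index-$2$ subgroups add up to a
full $H$-coset.

In the first row, use the triples $(0,0,0)$ and $(1,2,2)$. The two resulting
subgroups coincide, because one of $A_3,A_4$ is non-empty, and so one of
$A_0+A_2$, $A_0+A_1$ is not a full coset. In the second row, use $(9,0,1)$,
$(9,9,2)$, $(2,4,4)$, and $(3,3,4)$. In the third row we have $a_2,a_8\ge1$,
and by symmetry we can assume that $a_2\ge3$. Use $(3,3,4)$, $(2,3,5)$, and
$(6,7,7)$, and notice that $A_5+A_7$ is not a full coset as $A_8\ne\est$. This
proves the claim.

The remaining non-empty layers are indexed by a single non-zero element, or by
$\{2,8\}\seq\Z_{10}$. Neither index set contains a zero-sum triple. Hence
$3A\cap H$ is a union of $K$-cosets, and $3A$ misses $K$, contrary to
primitivity.
\end{proof}

We can now prove the theorem, starting with the constructions.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:three}]
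If $G/H$ is cyclic of order $d\equiv2\pmod3$, where $d\ge8$ and $|H|\ge2$, or
$d=5$ and $|H|\ge4$, then Example~\ref{x:main} gives
\begin{equation}\label{e:half}
 \delta(G)\le\begin{cases}|H|/2&\text{if $|H|$ is even},\\
                          (|H|+3)/2&\text{if $|H|$ is odd}.\end{cases}
\end{equation}

Suppose first that all $n_p(G)\le1$. We show by induction that
$\delta(G)\le1$. Cyclic groups are covered by Theorem~\ref{t:kl}. A non-cyclic
group has a non-zero reduction $K$ with all $n_p(K)\le1$: take a subgroup of
prime index congruent to $1$ modulo $3$ if there is one, and use
Lemma~\ref{l:red}(ii) otherwise. By \eqref{e:mono}, we are done unless
$K\cong\Z_4$. In that case $G$ is one of $\Z_4^2$, $\Z_8\oplus\Z_2$, and
$\Z_4\oplus\Z_{2s}$ with a prime $s\equiv5\pmod6$. For these we use,
respectively, Example~\ref{x:four}, the estimate \eqref{e:half}, and the
reduction $\Z_{2s}$.

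Now let $n=n_p(G)\ge2$. Removing the prime factors congruent to $1$ modulo $3$
one at a time and then iterating Lemma~\ref{l:red}(ii), we get a chain of
reductions from $G$ to $\Z_p^n$ along which $n_p$ is constant. By
\eqref{e:mono}, case (a) follows from \eqref{e:half}, and case (b) from
Theorem~\ref{t:known}. In case (c) we keep one prime factor $t\equiv1\pmod3$,
arrive at $\Z_t\oplus\Z_2^n$, and use \eqref{e:half} with $d=2t$. In case (d)
there is nothing to prove if $i=0$. Otherwise the chain passes through
$\Z_s\oplus\Z_2^{n+1}$, and we use \eqref{e:half} with $d=s$.

Consider case (e). If $G$ is a $2$-group, then the chain passes through
$\Z_4\oplus\Z_2^n$, and Example~\ref{x:four} applies. Otherwise $G$ maps onto
$\Z_{ss'}$ or onto $\Z_{4s}$, where $s,s'$ are odd primes, possibly equal. Let
$K$ be the kernel of $G\to\Z_{ss'}$, or of the composition
$G\to\Z_{4s}\to\Z_{2s}$. This is a reduction containing all elements of order
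$2$, so $n_2(K)=n+2\ge4$. By case (b), $\delta(G)\le2^n-3$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:three}]
Theorem~\ref{t:kl} gives $\delta(G)\ge-1$, which suffices if all $n_p(G)\le1$.
Let $n=n_p(G)\ge2$, and let $G$ be a counterexample of the least order. Both
$\delta(G)$ and $\Delta(G)$ are congruent to $(-1)^n$ modulo $3$, so
 $$ -1\le\delta(G)\le\Delta(G)-3. $$
In particular, $n=3$ in case (e). By Theorems~\ref{t:kl} and~\ref{t:known},
$G$ is neither $\Z_2^n$ nor $\Z_5^n$. We check that
Proposition~\ref{p:three} applies to a largest $3$-primitive set.

Condition \eqref{e:hyp} says that whenever $G/K$ is cyclic of order $q>1$, we
have $\delta(G)<|K|$ if $q\equiv1$, and $\delta(G)<|K|/2$ if
$q\equiv2\pmod3$. Since $|K|\ge p^{n_p(K)}$, Lemma~\ref{l:red}(i) gives
$|K|\ge p^{n-1}$, which settles cases (a)--(c). In case (d) we have
$|K|\ge2^n$ for $q=2s$, and $|K|\ge2^{n+1}$ for $q\in\{2,s\}$. In case (e) we
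have $\delta(G)\le2$, while $r_2(G)\ge4$ and so $|K|\ge8$.

In case (d) with $n=3$ we have $\delta(G)\le5$, and either $|G|=80$ or
$|G|\ge176$. Thus (i) or (iv) holds. In all other cases
$\delta(G)\le p^{n-1}/2$; that is,
 $$ \alp\ge\frac13-\frac1{6D},\qquad D:=|G|/p^{n-1}. $$
Here $D$ is a multiple of $p$ congruent to $2$ modulo $3$. If $D\ge14$, then
(i) holds. If $D\in\{2,5,11\}$, then $G\cong\Z_D^n$, so $D=11$ and (ii) holds.
If $D=8$, then $G\cong\Z_4\oplus\Z_2^n$ with $n\ge3$, and (iii) holds. In each
case $G$ is non-cyclic and $|G|>22$.

We obtain a reduction $K$ with $\delta(G)\ge\delta(K)$. By
Lemma~\ref{l:red}(i), $n_p(K)\in\{n,n+2,\dotsc\}$, and by the minimality of
$G$ we have $\delta(K)=\Delta(K)$. In cases (a)--(c), the formulas show
directly that $\Delta(K)\ge\Delta(G)$. The same is true in case (e), as $K$
cannot then fall under (c). In case (d) we have
$K\cong\Z_{2s}^{i-1}\oplus\Z_2^n$ and $\Delta(K)=\Delta(G)$. Thus
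$\delta(G)\ge\Delta(G)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:k}}\label{s:k}

We first prove two propositions on sets with small doubling, in the spirit of
\cite{DF,L2}. In both, $A$ is a generating subset of a finite abelian group
$G$ such that
\begin{equation}\label{e:small}
 0\in A,\quad\text{$2A$ is aperiodic},\quad
 |2A|\le\min\{2.02|A|-1,\ |G|/2\}.
\end{equation}
The first proof uses Hamidoune's isoperimetric idea \cite{H} and an inclusion
of Katz and Koester \cite{KK}; see \cite{LSh} for a related use of the latter
in groups of prime order.

\begin{proposition}\label{p:half}
There is a non-principal character $\chi$ of $G$ such that $\chi(A)$ lies in
an open half of the unit circle.
\end{proposition}

\begin{proof}
Choose a proper subgroup $K<G$ minimizing $|A+K|-|K|$. Let $B$ be the image of
$A$ in $G/K$, and put
 $$ q:=|G/K|,\quad n:=|B|\ge2,\quad N:=|2B|,\quad m:=N-n. $$
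Comparison with the zero subgroup gives $h:=|A+K|-|A|<|K|$. Hence the parts of
$A$ in two distinct $K$-cosets, if non-empty, add up to a full coset, and at
most one non-empty part has size $|K|/2$ or less. Only the double of that part
can fail to be a full coset, so $|2A+K|-|2A|\le h$. Moreover, if $K\ne\{0\}$,
then such a part exists since $2A$ is aperiodic, and then
$|A|\le(n-\frac12)|K|$. Now $m|K|\le|2A|-|A|$ and $N|K|<|2A|+|K|$. Whether or
not $K$ is trivial, \eqref{e:small} therefore gives
\begin{equation}\label{e:mq}
 m\le1.02\,(n-\tfrac12),\qquad q\ge2N-1.
\end{equation}

In particular, $2B\ne G/K$. By Kneser's Theorem and the choice of $K$, we have
$|X+B|\ge|X|+n-1$ for every non-empty $X\seq B$. Thus $m\ge n-1$. Let
$r(v):=|B\cap(B+v)|$ and $R(v):=|2B\cap(2B+v)|$. The inclusion
$(B\cap(B+v))+B\seq2B\cap(2B+v)$ shows that $R(v)\ge r(v)+n-1$ whenever
$r(v)>0$. Denote by $a_\chi$ and $b_\chi$ the sums of a character $\chi$ of
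$G/K$ over $B$ and $2B$, respectively. Since $\sum_vr(v)^2\ge n^4/N$ by the
Cauchy--Schwarz inequality,
\begin{equation}\label{e:kk}
 \frac1q\sum_\chi|a_\chi|^2|b_\chi|^2=\sum_vr(v)R(v)
   \ge\frac{n^4}N+(n-1)n^2.
\end{equation}

Suppose that the assertion fails. Then for each $\chi\ne1$ there is $x\in B$
with $\Re(\chi(x)a_\chi\ov{b_\chi})\le0$. As $b_\chi-\chi(x)a_\chi$ is the sum
of $\chi$ over the $m$-element set $2B\stm(B+x)$, we get
$|a_\chi|^2+|b_\chi|^2\le m^2$. By Parseval's identity,
 $$ \sum_{\chi\ne1}|a_\chi|^2|b_\chi|^2
    \le\frac{m^2}4\sum_{\chi\ne1}(|a_\chi|^2+|b_\chi|^2)
    =\frac{m^2}4\big(q(n+N)-n^2-N^2\big). $$
Comparing with \eqref{e:kk} and writing $\mu:=m/n$ and $\eps:=1/n$, we obtain
\begin{equation}\label{e:mu}
 \frac qn\Big(\frac1{1+\mu}+1-\eps-\frac{\mu^2(2+\mu)}4\Big)
  \le(1+\mu)^2-\frac{\mu^2(2+2\mu+\mu^2)}4.
\end{equation}

If $m=n-1$, then $\eps=1-\mu$ and $q/n\ge1+3\mu$. The left-hand side of
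\eqref{e:mu} then exceeds the right-hand side by at least
 $$ \frac{\mu(1-\mu)}{1+\mu}+\frac{\mu^2(8-5\mu-2\mu^2)}4>0. $$
If $m\ge n$, then \eqref{e:mq} gives $1\le\mu\le1.02$, $\eps\le2.04-2\mu$, and
$q/n\ge3.96$. With $\eps$ replaced by $2.04-2\mu$, the factor in parentheses
in \eqref{e:mu} decreases on $[1,1.02]$ and stays above $0.7$. The right-hand
side increases on this interval and stays below $2.76<3.96\cdot0.7$. Both
cases are thus impossible.
\end{proof}

For $X\seq H\oplus\Z$, the $x$th \emph{layer} of $X$ is the set
$\{h\in H\colon(h,x)\in X\}$. It is \emph{full} if it equals $H$. The
reduction modulo an extreme element in the next proof goes back to \cite{LS}.

\begin{proposition}\label{p:lift}
There exist a subgroup $H\le G$, an element $e\in G$, and a generating subset
$\tA\ni0$ of $H\oplus\Z$, which the map $(h,x)\mapsto h+xe$ takes bijectively
onto $A$, such that the first and last non-empty layers of $\tA$ have indices
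$0$ and $\ell\ge1$, where
 $$ \ell|H|\le|2A|-|A|. $$
\end{proposition}

\begin{proof}
We allow ourselves to replace $A$ with $A-a$ for some $a\in A$; this preserves
all the assumptions, and the proposition is understood up to such a
translation. Let $d_0$ be the order of the character of
Proposition~\ref{p:half}. We can then write $\chi(a)=e^{2\pi ix(a)/d_0}$ with
integers $0\le x(a)<d_0/2$, not all zero. Let
$\tA:=\{(a,x(a))\colon a\in A\}$. The subgroup $\Gamma\le G\oplus\Z$ generated
by $\tA$ can be identified with $H\oplus\Z$, where $H\le G$ is its torsion
part. The projection onto $G$ is bijective from $\tA$ to $A$, and from $2\tA$
to $2A$. Only the inequality needs a proof.

Fix $b\in\tA$ in the last layer. Let $B$ be the image of $\tA$ in the group
$\ov\Gamma:=\Gamma/\langle b\rangle$ of order $\ell|H|$. We regard $H$ as a
subgroup of both $\Gamma$ and $\ov\Gamma$, and let
$T:=\{t\in H\colon t,t+b\in\tA\}$. Then $0\in T\seq B$ and $|A|=|B|+|T|$.
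Elements of $B+T$ have at least two preimages in $2\tA$, and those of $2T$
have at least three. Hence
\begin{equation}\label{e:count}
 2.1(|B|+|T|)>|2A|\ge|2B|+|B+T|+|2T|.
\end{equation}
If $2B=\ov\Gamma$, we are done. Suppose not, so that $|2B|\ge1.5|B|$ by
Lemma~\ref{l:32}.

If $|2T|\ge1.5|T|$, then $|B+T|\ge\max\{|B|,1.5|T|\}\ge0.6(|B|+|T|)$, contrary
to \eqref{e:count}. By Lemma~\ref{l:32}, $2T$ is therefore a subgroup $K$
containing $T$, and $|T|>\frac23|K|$. If $B$ meets three or more $K$-cosets,
then $|B+T|\ge\max\{|B|,3|T|\}\ge0.6|B|+1.2|T|$, again contrary to
\eqref{e:count}. Also, $B\not\seq K$ since $2B\ne\ov\Gamma$. Thus $B$ meets
exactly two cosets, $K$ and $z+K$.

Let $V$ and $U$ be the parts of $\tA$ lying over these two cosets. Then
$2V=K+\{0,b,2b\}$, the set $U$ maps injectively into $z+K$, and
$|A|\le|K|+|T|+|U|$. The set $U+V\supseteq U+T+\{0,b\}$ is disjoint from $2V$,
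and is at least twice as large as the image of $U+T$ in $\ov\Gamma$. If
$|T|+|U|\le|K|$, we get $|2A|\ge3|K|+2|T|>4.2|K|\ge2.1|A|$, which is false. So
the image of $U+T$ is all of $z+K$. As $2B\ne\ov\Gamma$, it follows that
$2z\notin K$, and hence
 $$ 5|K|+|2U|\le|2A|<2.1(2|K|+|U|). $$
This yields $|U|>\frac12|K|$ and $|2U|<1.3|U|$. The set $U$ meets at most two
layers, and if it met two, we would have $|2U|\ge1.5|U|$. Thus $U$ lies in a
single $K$-coset of $\Gamma$, and each of $2V$, $U+V$, and $2U$ is a union of
$K$-cosets. Since $2A$ is aperiodic, $K=\{0\}$. But then $|A|=3$ and $|2A|=6$,
contrary to \eqref{e:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:k}]
Let $A$ be a largest $k$-primitive subset of $G$. Choose $H_0$ with $G/H_0$
cyclic of order $\exp(G)\ge60k^2$; notice that $|H_0|\ge2$.
Example~\ref{x:main}, in which $j\le k$, gives
\begin{equation}\label{e:def}
 |G|-k|A|\le\tfrac12(k-1)(k-2)|H_0|+\tfrac12k\le\tfrac12k^2|H_0|
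    \le\tfrac1{120}|G|.
\end{equation}
In particular, $|A|>59k|H_0|$.

Translate $A$ so that $0\in A$. The maximal subgroups of $G$ are non-zero, so
primitivity shows that $A$ generates $G$. It also shows that $2A$ and $kA$ are
aperiodic. Since $4A\ne G$, we have $|2A|\le|G|/2$. Suppose that
$|2A|>2.02|A|-1$. Applying Kneser's Theorem to $\lfloor k/2\rfloor$ copies of
$2A$, and one copy of $A$ if $k$ is odd, we get
 $$ |G|>k(|A|-1)+0.01(k-1)|A|. $$
With \eqref{e:def}, this yields
$0.01|A|<\frac12(k-2)|H_0|+2\le\frac12k|H_0|$, a contradiction. Thus
\eqref{e:small} holds.

Take $H,\tA$, and $\ell$ from Proposition~\ref{p:lift}. The group $G/H$ is
cyclic, of order $d$ say, and so $H\ne\{0\}$. Let $A_0,\dotsc,A_\ell$ be the
layers of $\tA$, and put
 $$ f(x):=\frac{|A_x|}{|H|},\qquad
    \eta:=\sum_{x=0}^\ell(1-f(x))=\ell+1-\frac{|A|}{|H|}\le1+\frac\ell{51}. $$
Let $u$ and $v$ be the largest integers in $[-1,\ell]$ such that the layers of
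$2\tA$ with indices $u$ and $2\ell-v$ are not full. Then $f(x)+f(u-x)\le1$ for
$0\le x\le u$, so the interval $[0,u]$ contributes at least $(u+1)/2$ to
$\eta$. Likewise, $[\ell-v,\ell]$ contributes at least $(v+1)/2$. Hence
\begin{equation}\label{e:uv}
 u,v\le2\eta-1\le1+2\ell/51.
\end{equation}

We claim that $k\tA$ has at least $k\ell+1-2\eta$ consecutive full layers.

If $u+v<\ell$, then the two intervals are disjoint, whence $2\eta\ge u+v+2$.
The layers of $2\tA$ with indices in $[u+1,2\ell-v-1]$ are full, and there are
at least $\ell$ of them. Adding elements from the first and last layers of
$\tA$, we see that the layers of $k\tA$ with indices in $[u+1,k\ell-v-1]$ are
full, as needed.

If $u+v\ge\ell$, then \eqref{e:uv} forces $\ell\le2$ and $u=v=1$ (note that
$u=\ell$ if and only if $v=\ell$). Suppose that $\ell=2$. Then
$f(0)+f(1)\le1$ and $f(1)+f(2)\le1$, while $\sum_xf(x)>1.9$. So
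$f(0),f(2)>1/2$, and the layers $0,2,4$ of $2\tA$ are full. As $\tA$ is
generating, $A_1\ne\est$, and all $2k+1$ layers of $k\tA$ are full.

Suppose that $\ell=1$. Since $\eta\ge1$, we need $k-1$ consecutive full
layers. These exist if $f(0)>1/2$ or $f(1)>1/2$. Otherwise $f(0),f(1)>0.48$.
If one of $2A_0+A_1$ and $A_0+2A_1$ were not $H$, then by Lemma~\ref{l:trio}
the sets $A_0$ and $A_1$ would lie in single cosets of a common index-$2$
subgroup of $H$, and $\tA$ would not be generating. Thus the layers
$1,\dotsc,k-1$ of $k\tA$ are full. The claim is proved.

Since $kA\ne G$, the claim gives $k\ell+1-2\eta\le d-1$; that is,
\begin{equation}\label{e:final}
 |A|\le\tfrac12\,(d-(k-2)\ell)\,|H|.
\end{equation}
In particular, $d>1$. On the other hand, $kA+H=G$ implies $k\ell\ge d-1$. If
$k\ell\ge d$, then $|A|\le\nu(H)$ follows from \eqref{e:final}. (For
$d\equiv1\pmod k$, the right-hand side of \eqref{e:final} is then at most
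$\frac{d-1}k|H|$.)

Now let $k\ell=d-1$. If $\eta\ge1$, then $|A|\le\ell|H|\le\nu(H)$. If
$\eta<1$, then $u,v\le0$, and the layers $1,\dotsc,k\ell-1$ of $k\tA$ are
full. Hence $kA_x\ne H$ for some $x\in\{0,\ell\}$. Distinct layers of $k\tA$
are mapped into distinct $H$-cosets, so $A_x$ is $k$-primitive in $H$. Thus
$|A|\le\ell|H|+\N_k(H)=\nu(H)$. This proves the upper bound.

Finally, let $H$ be a subgroup maximizing $\nu$, and let $d$ be its index. If
$d\equiv1\pmod k$ and $\N_k(H)>0$, then Example~\ref{x:rec} gives
$\N_k(G)\ge\nu(H)$. If $d\not\equiv1\pmod k$, write $\ell:=\lceil d/k\rceil$
and $r:=k\ell-d$. From $\nu(H)\ge|A|$ and \eqref{e:def} we get
$\ell-r/2\ge\frac{119}{120}(\ell-r/k)$, whence $\ell\ge30r$. Consequently,
either $\ell\ge\frac32(r+1)$, or $\ell=1$ and $r=0$, in which case
$|H|=|G|/k\ge4$. Example~\ref{x:main} applies and gives $\N_k(G)\ge\nu(H)$.
\end{proof}

\end{document}
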